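\documentclass[12pt,oneside]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\D{\mathbb D}
\renewcommand\S{\mathbb S}
\newcommand\G{\Gamma}
\newcommand\g{\gamma}
\newcommand\Fc{\mathcal F}
\newcommand\A{\mathcal A}
\newcommand\Par{\mathfrak A}
\renewcommand\Im{\operatorname{Im}}

\title{Reduction theory for all Fuchsian groups of finite covolume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Zagier's reduction theory conjecture, in its almost everywhere form, for every finitely generated Fuchsian group of the first kind. For any Dirichlet polygon and an open dense set of admissible partitions of the circle, the natural extension of the boundary map has a domain of bijectivity with finite rectangular structure, and all points outside countably many lines enter it in finite time. Neither exceptional set can be removed. We also prove a conjecture of Abrams, Katok and Ugarcovici for groups with cusps and one of Katok and Ugarcovici for surface groups. The main tool is a contracting algorithm, dual to the boundary map, that moves along the edges of the tessellation.
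\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\G$ is a finitely generated Fuchsian group of the first kind acting on the unit disk $\D$, and $\S=\partial\D$. Arcs of $\S$ are written counter-clockwise. Let $\Fc$ be a convex fundamental polygon with vertices $V_1,\dots,V_N=V_0$ in counter-clockwise order, and let $\g_k\in\G$ carry side $k$, the side $V_{k-1}V_k$, to its partner. A \emph{partition} $\A$ consists of distinct points $A_1,\dots,A_N=A_0$ of $\S$ in counter-clockwise order, with $A_k=V_k$ whenever $V_k$ is ideal. The \emph{boundary map} on $\S$ and its \emph{natural extension} on $\S\times\S\setminus\Delta$, where $\Delta$ is the diagonal, are
\[
f_\A(w)=\g_kw,\qquad F_\A(u,w)=(\g_ku,\g_kw)\qquad\text{for }w\in[A_{k-1},A_k).
\]
The point $A_k$ has the \emph{cycle property} if $f_\A^i(\g_{k+1}A_k)=f_\A^j(\g_kA_k)$ for some $i,j\ge0$.

Maps of this kind originate with Bowen and Series~\cite{BS} and Adler and Flatto~\cite{AF}. Zagier proposed several properties that a good reduction algorithm should have and conjectured implications among them. The resulting \emph{Reduction Theory Conjecture}, as formulated in~\cite{KU17}, asks for every $\G$ for a polygon and an open set of partitions such that
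\begin{enumerate}
\item $F_\A$ has a domain of bijectivity with \emph{finite rectangular structure}, that is, bounded by non-decreasing step functions with finitely many steps;
\item every point reaches this domain in finite time.
\end{enumerate}
As in~\cite{KU10,AKU}, partition points at cusps are held fixed. As in the main theorems of~\cite{KU17,AKU}, property (2) is required for almost every point.

Katok and Ugarcovici proved the conjecture for the modular group~\cite{KU10}. They also proved it for surface groups~\cite{KU17}, using an $(8g-4)$-gon and partitions with short cycles. Abrams~\cite{Ab} treated the extremal partitions of that polygon. Abrams, Katok and Ugarcovici~\cite{AKU} covered all groups with a cusp by constructing special ``quasi-ideal'' polygons. They obtain a continuous family of partitions when $\G$ has an elliptic element of order greater than $2$. To our knowledge, the conjecture has remained open for cocompact groups with torsion. One obstacle is that the Bowen--Series construction needs a polygon with even corners. Schmidt and Y{\i}ltekin-Karata\c{s}~\cite{SY} showed that a cocompact triangle group with two or three odd orders has no convex polygon of this kind.

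We place no restriction on the group and need no special polygon. Let $\Fc$ be any Dirichlet polygon, and let $H_k$ be the closed arc cut off from $\Fc$ by the geodesic through side $k$. If $V_k$ is \emph{finite} (lies in $\D$), write $H_k\cap H_{k+1}=[P_k,Q_k]$. Call $\A$ \emph{admissible} if $[A_{k-1},A_k]\subset H_k$ for all $k$ and $A_k\in(P_k,Q_k)$ for all finite $V_k$. If $\Fc$ has $n$ finite vertices, the admissible partitions form a non-empty open set $\Par\subset\S^n$. Every $\G$ has a Dirichlet polygon with $n\ge1$ (Lemma~\ref{lem:nonempty}).

\begin{main}
Let $\Fc$ be any Dirichlet polygon of any finitely generated Fuchsian group $\G$ of the first kind.
\begin{enumerate}[label=(\roman*)]
\item For every $\A\in\Par$, the map $F_\A$ is a bijection of a set $\Omega_\A$ bounded by two non-decreasing functions of $w$. There is a set $W_\A\subset\S$ of Hausdorff dimension zero such that every $(u,w)$ with $w\notin W_\A$ enters $\Omega_\A$ in finite time.
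\item If each $A_k$ has the cycle property or is fixed by a non-trivial element of $\G$, then $\Omega_\A$ has finite rectangular structure and $W_\A$ is a finite union of $\G$-orbits.
\item The hypothesis of (ii) holds on an open dense set $\mathfrak U\subset\Par$ whose complement in $\Par$ has Hausdorff dimension at most $n-1$.
\item For a dense set of $\A\in\mathfrak U$, the map $f_\A$ has a finite Markov partition.
\end{enumerate}
\end{main}

Thus all conclusions of the main theorem of~\cite{AKU}, including the continuous family, hold for every signature. Part (ii) also shows that the cycle property implies finite rectangular structure for these maps.

For quasi-ideal polygons, the attractor property is proved in~\cite{AKU} when each elliptic partition point lies in a subarc $[P_k,Q_k]$ of $(V_{k-1},V_{k+1})$. It is conjectured there for the whole arc. We prove that conjecture.

\begin{thm}\label{thm:qi}
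Let $\Fc$ be a quasi-ideal polygon, and let $A_k\in(V_{k-1},V_{k+1})$ be arbitrary at each elliptic vertex. Then $F_\A$ is a bijection of a set $\Omega_\A$ with finite rectangular structure, and \emph{every} point of $\S\times\S\setminus\Delta$ enters $\Omega_\A$ in finite time. For the canonical polygon, $\Omega_\A$ agrees up to its boundary with the set constructed in~\cite[Section~5.2]{AKU}.
\end{thm}

The following statement was conjectured in~\cite[Section~1]{KU17}.

\begin{cor}\label{cor:surface}
For the regular $(8g-4)$-gon of a surface group of genus $g$, the set $\Omega_\A$ has finite rectangular structure for every choice of $A_k\in(P_k,Q_k)$, and almost every point enters it in finite time.
\end{cor}

The exceptional partitions and the exceptional points in the Main Theorem do occur.

\begin{thm}\label{thm:sharp}
\begin{enumerate}[label=(\alph*)]
\item There is a Dirichlet polygon of a genus two surface group with uncountably many admissible partitions for which $F_\A$ has no domain of bijectivity that has finite rectangular structure and is entered by almost every orbit.
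\item If $\G$ is cocompact, then for almost every $\A\in\Par$ some orbits of $F_\A$ never meet the closure of $\Omega_\A$.
\end{enumerate}
\end{thm}

The proofs use two families of paths. The orbit of $w$ under $f_\A$ describes a path of tiles leading to $w$. The edges that no such path crosses form a second family, leading away from $w$, and the endpoints of these paths bound $\Omega_\A$. This is a form of the classical duality between planar spanning trees, or of a discrete vector field in the sense of Forman~\cite{Fo}.

The second family is generated by a piecewise contraction, and we borrow from the theory of such maps. Our finiteness argument parallels the invariant quasi-partitions of Nogueira, Pires and Rosales~\cite{NPR} and the finiteness condition of~\cite{KU10}. Exceptional sets of dimension zero, and irrational rotations as the source of exceptions, are familiar for piecewise affine contractions~\cite{JO,Ga}. Our dimension estimate is in the spirit of Birman and Series~\cite{BiS}. The link between hyperbolic fixed points and Markov partitions appears, for triangle groups, in~\cite{SY}.

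Section~\ref{sec:polygons} collects facts about polygons, and Section~\ref{sec:paths} introduces the paths. In Section~\ref{sec:attractor} we construct the attractor and prove Theorem~\ref{thm:qi}. The Main Theorem and Corollary~\ref{cor:surface} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Fuchsian groups and fundamental polygons}\label{sec:polygons}

We refer to~\cite{Ka} for background. The polygons $g\Fc$, $g\in\G$, are the \emph{tiles} of a locally finite tessellation. Their sides and vertices are its \emph{edges} and \emph{vertices}. Ideal vertices are parabolic fixed points, and the tile across side $k$ of $\Fc$ is $\g_k^{-1}\Fc$. We fix an interior point $o$ of $\Fc$ and put $o_T=go$ for $T=g\Fc$. For $w\in\S$, let $b_w$ be the Busemann function, which equals $-\log\Im z$ up to a constant in half-plane coordinates with $w=\infty$.

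\subsection{Dirichlet polygons}
Here $o$ is the center of $\Fc$. The sides are the segments $\Fc\cap g\Fc$, so a side may be paired with itself and all angles are less than $\pi$. Side $k$ lies on the bisector of $o$ and $\g_k^{-1}o$. Hence
\begin{equation}\label{eq:buse}
b_w(\g_k^{-1}o)\le b_w(o)\quad\text{for }w\in H_k,\quad\text{strictly in the interior of }H_k.
\end{equation}

For a finite vertex $v$ of a tile $T$, let $O(T,v)$ be the closed arc of those $w$ for which the ray from $v$ pointing directly away from $w$ begins in $T$. Thus $O(\Fc,V_k)=[P_k,Q_k]$. For fixed $v$, these arcs cover $\S$ without overlap, in the same cyclic order as the tiles at $v$. Call $T$ \emph{rearmost} at $v$ if it maximizes $b_w(o_T)$ among the tiles at $v$.

\begin{lem}\label{lem:rear}
The tile $T$ is rearmost at $v$ if and only if $w\in O(T,v)$.
\end{lem}
\begin{proof}
The centers of the tiles at $v$ lie on a circle about $v$. Let $z$ be a point close to $v$ on the ray pointing away from $w$. As a point of the circle turns away from this ray, $b_w$ strictly decreases and the distance to $z$ strictly increases. So the rearmost tiles are those with centers nearest to $z$, that is, those containing $z$.
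\end{proof}

\begin{lem}\label{lem:nonempty}
The set $\Par$ is open and non-empty. Every $\G$ has a Dirichlet polygon with a finite vertex.
\end{lem}
\begin{proof}
The conditions at finite vertices are open, and the radial projections of the vertices from $o$ form an admissible partition. The second claim is clear for cocompact $\G$. Otherwise, use half-plane coordinates in which $z\mapsto z+1$ generates the stabilizer of $\infty$. Take $o=x+iy$ with $y$ large and $x+\frac12$ not a parabolic point. The polygon has a side on the vertical line through $x+\frac12$, and the lower end of that side cannot be ideal.
\end{proof}

\subsection{Quasi-ideal polygons}
We need only the following properties of the polygons of~\cite{AKU}. Every side has an ideal endpoint. At a finite vertex $V_k$ the angle is $2\pi/m$ for some $m\ge2$, and $\g_k=\g_{k+1}^{-1}$ is the clockwise rotation about $V_k$ by $2\pi/m$, which takes $V_{k-1}$ to $V_{k+1}$.

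\section{Boundary maps and paths in the tessellation}\label{sec:paths}

\subsection{Tile paths and vertex paths}
For $T=g\Fc$ and $v=gV_k$, put $A(T,v)=gA_k$. Let $e$ be an oriented edge from $v$ to $v'$, with tile $T^l$ on its left and $T^r$ on its right, and let $\bar e$ be its reverse. Define
\[
I(e)=[A(T^l,v),A(T^l,v')),\qquad J(e)=[A(T^r,v),A(T^l,v)).
\]
The arc $J(e)$ is empty if $v$ is ideal. We will require the following.
\begin{enumerate}[label=(C\arabic*)]
\item For each $e$, the arcs $I(e)$, $J(\bar e)$, $I(\bar e)$, $J(e)$ partition $\S$, in this counter-clockwise order. For each finite vertex $v$, the arcs $J(e)$ of the edges starting at $v$ are non-empty and partition $\S$.
\end{enumerate}

Fix $w\in\S$. Each tile $T$ has exactly one \emph{exit edge}, the edge $e$ with $T^l=T$ and $w\in I(e)$. Crossing exit edges repeatedly gives the \emph{tile path} from $T$. If $g_j\Fc$, $j\ge0$, is the tile path from $\Fc$, then
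\begin{equation}\label{eq:orbit}
F_\A^j(u,w)=(g_j^{-1}u,g_j^{-1}w).
\end{equation}
We draw a tile path as a curve that passes through the points $o_T$ and through interior points of the exit edges, in pieces of bounded length.

Each finite vertex has exactly one \emph{out-edge}, the edge $e$ starting there with $w\in J(e)$. Following out-edges gives the \emph{vertex path} from that vertex. It stops if it reaches an ideal vertex. By (C1), every unoriented edge is either an exit edge or an out-edge, but not both, and it is so in exactly one orientation. All these notions are $\G$-equivariant.

\begin{defn}
A partition is \emph{proper} if it satisfies (C1) and the following two conditions for all $w$.
\begin{enumerate}[label=(C\arabic*),start=2]
\item Every tile path visits no tile twice and converges to $w$.
\item There are $\kappa,C>0$, independent of $w$, such that $b_w(v_j)-b_w(v_0)\ge\kappa j-C$ for every vertex path $v_0,\dots,v_j$ of finite vertices.
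\end{enumerate}
\end{defn}

\begin{prop}\label{prop:dirichlet}
Admissible partitions of a Dirichlet polygon are proper. The constants in (C3) can be chosen uniformly on compact subsets of $\Par$.
\end{prop}
\begin{proof}
(C1). Let $e^-$ and $e^+$ be the backward and forward ends of the geodesic through $e$. Admissibility gives $I(e)\subset[e^-,e^+]$ and $I(\bar e)\subset[e^+,e^-]$, so the four arcs are in the required order. If the initial vertex $v$ of $e$ is finite, then $O(T^r,v)$ ends at $e^-$ and $O(T^l,v)$ begins there. The arc $J(e)$ runs from an interior point of the first to an interior point of the second. Hence the arcs $J(e)$ at $v$ partition $\S$, and
\begin{equation}\label{eq:J}
e^-\in\operatorname{Int}J(e),\qquad\overline{J(e)}\subset O(T^r,v)\cup O(T^l,v).
\end{equation}

(C2). A finite piece of a tile path for $w$ is also a tile path for all $w'$ slightly counter-clockwise from $w$. By~\eqref{eq:buse}, $b_{w'}(o_T)$ strictly decreases along it, so no tile is repeated. The centers therefore leave every compact set. By~\eqref{eq:buse} they stay in a horoball at $w$, so they converge to $w$.

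(C3). Put $\eta_w(v)=\max_{T\ni v}b_w(o_T)$, which differs from $b_w(v)$ by a bounded amount. Consider edges $e_i$ from $v_i$ to $v_{i+1}$, $0\le i<N$, with all vertices finite and $w\in\overline{J(e_i)}$. By~\eqref{eq:J} and Lemma~\ref{lem:rear}, some tile $T_i$ adjacent to $e_i$ is rearmost at $v_i$. It contains $v_{i+1}$, so $\eta_w(v_{i+1})\ge\eta_w(v_i)$.

Suppose that equality holds for all $i$. Then $T_i$ is also rearmost at $v_{i+1}$. If two tiles were rearmost at some $v_i$ with $i<N$, then $w=e^-$ for an edge $e$ starting at $v_i$, and~\eqref{eq:J} would force $e=e_i$. Thus $e_i$ would point directly away from $w$. The angle of $T_i$ at $v_{i+1}$ is less than $\pi$, so $T_i$ could not be rearmost there, a contradiction. Hence all $T_i$ equal a single tile $T$.

The closures of $J(e)$ and $J(\bar e)$ are disjoint, so the path never backtracks. It therefore runs through all vertices of $T$. So $T$ is compact and is rearmost at each of its vertices. However, the convex function $b_w$ attains its maximum over $T$ at a vertex, and at that vertex the ray pointing away from $w$ leaves $T$. This contradicts Lemma~\ref{lem:rear}.

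We conclude that $\eta_w(v_N)>\eta_w(v_0)$. Modulo $\G$ there are finitely many such edge sequences. For each one, the conditions $w\in\overline{J(e_i)}$ are closed in $(\A,w)$. So when $\A$ ranges over a compact set, $\eta_w(v_N)-\eta_w(v_0)$ has a positive lower bound. This gives (C3).
\end{proof}

\begin{prop}\label{prop:qi}
The partitions in Theorem~\ref{thm:qi} are proper.
\end{prop}
\begin{proof}
Condition (C3) is trivial, since no edge joins two finite vertices. Condition (C1) is clear for complete geodesics. For the edge $e$ from an elliptic vertex $V_k$ to $V_{k+1}$, parametrize $\S$ by the angle at $V_k$ measured from $e$. Then $A_k$ has a coordinate $a\in(2\pi/m,2\pi)$, and
\[
I(\bar e)=[0,a-\tfrac{2\pi}m),\qquad J(e)=[a-\tfrac{2\pi}m,a),\qquad I(e)=[a,2\pi).
\]
The other arcs $J$ at $V_k$ are the rotations of this one, so (C1) holds.

We turn to (C2). If a tile exits through a complete geodesic, let $R$ be the half-plane behind that geodesic. Its half-open boundary arc contains $w$. Suppose instead that the tile exits through an edge at an elliptic vertex $v$. The edges at $v$ cut $\D$ into $m$ sectors, each containing one tile at $v$. Such a tile exits through an edge at $v$ exactly when $w$ is not in the half-open boundary arc of its sector. No edge is crossed in both directions, so the path turns around $v$ in one direction until it reaches the sector $R$ whose arc contains $w$.

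In both cases the next exit edge is not in $\partial R$. Repeating the construction, the path stays in $R$ and enters a strictly smaller region of the same kind. In particular no tile is repeated. These nested regions are convex, have $w$ in their closures, and are bounded by distinct edges. By local finiteness they shrink to $w$.
\end{proof}

\subsection{Endpoints of vertex paths}
From now on $\A$ is proper. Put $\xi_w(v)=v$ if $v$ is ideal.

\begin{lem}\label{lem:end}
There are constants $C_1,C_2$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The vertex path from a finite vertex $v$ is simple and ends at, or converges to, a point $\xi_w(v)\in\S\setminus\{w\}$. In half-plane coordinates with $w=\infty$, all its vertices and $\xi_w(v)$ lie within Euclidean distance $C_1\Im v$ of $v$.
\item If the path passes through a finite vertex $v'$, then $v$ is within hyperbolic distance $C_2$ of the geodesic ray $[v',w)$. The constant $C_2$ depends only on $\Fc$, $\kappa$ and $C$.
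\end{enumerate}
In particular, $\xi_w(v)\to x$ as vertices $v$ tend to $x\in\S$, uniformly for $w$ bounded away from $x$.
\end{lem}
\begin{proof}
Take $w=\infty$. By (C3) the path is simple and $\Im v_j\le e^{C-\kappa j}\Im v$. Compact edges have bounded hyperbolic length, so $|v_{j+1}-v_j|=O(\Im v_j)$ along them. Suppose an out-edge $e$ at $v_j$ ends at an ideal vertex $p$. The arcs $I(e)$ and $I(\bar e)$ separate $p$ from $J(e)$, and there are finitely many orbits of edges. So the angle at $v_j$ between $p$ and $w$ is bounded below, and again $|p-v_j|=O(\Im v_j)$. Summing a geometric series gives (a). Part (b) follows from $|v-v'|=O(\Im v)$ and $\Im v\ge e^{-C}\Im v'$, which use only compact edges.
\end{proof}

Let $\prec$ be the linear order on $\S$ that runs counter-clockwise, starts just after $w$, and has $w$ as its largest element. For $w=\infty$ it is the usual order on $\mathbb R\cup\{+\infty\}$.

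\begin{lem}\label{lem:order}
Let $e$ go from $v$ to $v'$. If $e$ is an out-edge, then $\xi_w(v')=\xi_w(v)$. If $e$ is an exit edge, then $\xi_w(v')\preceq\xi_w(v)$.
\end{lem}
\begin{proof}
The first claim is immediate. Let $e$ be an exit edge. Then $v'\ne w$ because $I(e)$ is half-open, and the claim is trivial if $v=w$. So we may assume that $\xi_w(v)$, $\xi_w(v')$ and $w$ are distinct. The vertex paths from $v$ and $v'$ are then disjoint. Together with $e$ they form a simple cross-cut of $\D$ from $\xi_w(v)$ to $\xi_w(v')$.

The tile path from $T^l$ crosses $e$ from left to right. It never crosses $e$ again, and it never crosses an out-edge. It converges to $w$, so $w$ lies in the arc $(\xi_w(v),\xi_w(v'))$ on the right of the cross-cut. This says that $\xi_w(v')\prec\xi_w(v)$.
\end{proof}

\section{The attractor}\label{sec:attractor}

\subsection{Domain of bijectivity}
If the exit edge of $T$ goes from $v$ to $v'$, put
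\[
D_w(T)=\{u:\xi_w(v')\preceq u\prec\xi_w(v)\}.
\]
Then $gD_w(T)=D_{gw}(gT)$ for $g\in\G$. Define
\[
\Omega_\A=\{(u,w):u\in D_w(\Fc)\}.
\]
Its fiber over $w\in[A_{k-1},A_k)$ runs from $\alpha(w)=\xi_w(V_k)$ to $\beta(w)=\xi_w(V_{k-1})$. Using angular coordinates, we lift these functions so that $w<\alpha(w)\le\beta(w)\le w+2\pi$.

\begin{thm}\label{thm:bij}
The map $F_\A$ is a bijection of $\Omega_\A$, and $\alpha$ and $\beta$ are non-decreasing.
\end{thm}
\begin{proof}
Let $T$ have exit edge from $v$ to $v'$, and list its vertices counter-clockwise as $x_0=v',x_1,\dots,x_{N-1}=v$. Consider the side $x_{i-1}x_i$. If it is an out-edge in some orientation, then $\xi_w(x_{i-1})=\xi_w(x_i)$. Otherwise it is the exit edge of a neighboring tile $T'$, oriented from $x_i$ to $x_{i-1}$. In that case Lemma~\ref{lem:order} gives $\xi_w(x_{i-1})\preceq\xi_w(x_i)$, and $D_w(T')$ is the half-open interval between these points. Therefore
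\begin{equation}\label{eq:disjoint}
D_w(T)=\bigsqcup_{T'\text{ exits into }T}D_w(T').
\end{equation}
The preimages of $(u,w)$ under $F_\A$ are the points $(g^{-1}u,g^{-1}w)$ for which $g\Fc$ exits into $\Fc$. Such a preimage lies in $\Omega_\A$ if and only if $u\in D_w(g\Fc)$. By~\eqref{eq:disjoint}, each point of $\Omega_\A$ has exactly one preimage in $\Omega_\A$, and no other point has any. This proves bijectivity.

Next we show that $\xi_w(v)$ is non-decreasing in $w$ for a fixed finite vertex $v$. Let $w$ lie clockwise from $w'$, within a small distance that does not depend on $w'$. Let $v_0=v,v_1,\dots$ be the vertex path for $w'$, with edges $e_i$. By Lemma~\ref{lem:end}(a), the arc $[w,w']$ subtends a uniformly small angle at every finite $v_i$. The arc $I(\bar e_i)$ immediately precedes $J(e_i)$ and subtends an angle at $v_i$ that is bounded below. Hence $w\in I(\bar e_i)\cup J(e_i)$, and Lemma~\ref{lem:order} gives $\xi_w(v_i)\preceq\xi_w(v_{i+1})$. This sequence ends at or converges to $\xi_{w'}(v)$, so $\xi_w(v)\preceq\xi_{w'}(v)$. Both points stay away from $[w,w']$, so the same inequality holds for the lifts.

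It remains to examine $\alpha$ and $\beta$ at $A_k$. Suppose $V_k$ is finite. Its out-edge leads to $V_{k+1}$ for $w$ just before $A_k$, and to $V_{k-1}$ for $w$ at or just after $A_k$. So $\alpha(w)=\xi_w(V_{k+1})$ and $\beta(w)=\xi_w(V_{k-1})$ on a neighborhood of $A_k$. If $V_k$ is ideal, then $\alpha=A_k$ just before $A_k$, while $\beta(A_k)=A_k+2\pi$. In that case both functions can only jump upward.
\end{proof}

\subsection{Attractor property}
The \emph{basin} $Y_w(v)$ of a finite vertex $v$ is the set of vertices whose vertex paths pass through $v$, including $v$ itself. Let
\[
W_\A=\{w\in\S:Y_w(v)\text{ is infinite for some finite vertex }v\}.
\]
Two tiles \emph{merge} if their tile paths have a tile in common. This is an equivalence relation.

\begin{lem}\label{lem:merge}
If $Y_w(v)$ is finite, then all tiles at $v$ merge.
\end{lem}
\begin{proof}
We use induction on the size of the basin. Consider an edge at $v$ other than the out-edge of $v$. If it is an exit edge, its two adjacent tiles merge. Otherwise it is the out-edge of a neighbor $v'$ with a smaller basin. Both adjacent tiles contain $v'$, so they merge by induction. Going around $v$ gives the result.
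\end{proof}

\begin{thm}\label{thm:attr}
If $w\notin W_\A$, then every $(u,w)$ with $u\ne w$ enters $\Omega_\A$ in finite time. For every $w$, the distance from $F_\A^j(u,w)$ to the region $\alpha\le u\le\beta$ tends to zero.\footnote{This is the sense in which we use the word attractor. The intersection $\bigcap_jF_\A^j(\S\times\S\setminus\Delta)$ is not suitable, since $F_\A$ maps each horizontal circle onto a full horizontal circle.}
\end{thm}
\begin{proof}
Vertices accumulate at every point of $\S$, so by Lemma~\ref{lem:end} there are vertices whose values of $\xi_w$ lie on both sides of $u$. Join them by a chain of edges. Some edge in the chain has endpoints $x,x'$ with $\xi_w(x)\preceq u\prec\xi_w(x')$. By Lemma~\ref{lem:order}, it is the exit edge of a tile $T$ with $u\in D_w(T)$.

Let $w\notin W_\A$. Two tiles sharing an edge with a finite endpoint merge by Lemma~\ref{lem:merge}. An edge with two ideal endpoints is always an exit edge. Hence all tiles merge, and some tile $g_j\Fc$ of the path from $\Fc$ lies on the path from $T$. By~\eqref{eq:disjoint} we have $u\in D_w(g_j\Fc)$. By~\eqref{eq:orbit} this means that $F_\A^j(u,w)\in\Omega_\A$.

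Now let $w$ be arbitrary. The inequalities used for~\eqref{eq:disjoint} show that $F_\A^j(\alpha(w),w)$ stays in the region $\alpha\le u\le\beta$. Since $g_jo\to w$, the maps $g_j^{-1}$ shrink compact subsets of $\S\setminus\{w\}$ to diameter zero. In particular $|g_j^{-1}u-g_j^{-1}\alpha(w)|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qi}]
The partition is proper by Proposition~\ref{prop:qi}. Each basin is a single vertex, so $W_\A$ is empty. Theorems~\ref{thm:bij} and~\ref{thm:attr} give bijectivity and entry of every point. At an elliptic vertex $V_k$ with rotation $\rho=\g_k$, we have
\[
\xi_w(V_k)=\rho^{j-1}V_{k+1}\quad\text{for }w\in[\rho^jA_k,\rho^{j-1}A_k),\quad j\in\mathbb Z.
\]
So $\alpha$ and $\beta$ have finitely many steps. Substituting this formula into the definition of $\Omega_\A$ gives the rectangles $\mathcal L_m(j)$ and $\mathcal U_m(i)$ of~\cite{AKU}. A side with two ideal endpoints gives the rectangle $[V_k,V_{k-1})\times[V_{k-1},V_k)$, as it does there.
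\end{proof}

\subsection{Cycle property and finite rectangular structure}
For finite $V_k$, write $Y_k=Y_{A_k}(V_k)$. For a finite vertex $v$ and $L\ge1$, let $B_L(v)$ be the set of points $gA_k$, with $g\in\G$ and $V_k$ finite, such that the vertex path for $w=A_k$ from $g^{-1}v$ reaches $V_k$ in fewer than $L$ steps.

\begin{lem}\label{lem:count}
The first $L$ steps of the vertex path from $v$ are constant as $w$ ranges over a half-open arc between consecutive points of $B_L(v)$. Moreover $\#B_L(v)\le C_3L$, where $C_3$ depends only on $\Fc$, $\kappa$ and $C$.
\end{lem}
\begin{proof}
The arcs $J(e)$ are half-open, so the first $L$ steps do not change when $w$ moves slightly counter-clockwise. They are constant on a full neighborhood of $w$ unless $w=A(T,x)$ for one of the first $L$ finite vertices $x$ of the path. In that case, write $(T,x)=(g\Fc,gV_k)$ and apply $g^{-1}$ to see that $w\in B_L(v)$.

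By Lemma~\ref{lem:end}(b), the points $g^{-1}v$ in the definition lie within $C_2$ of the ray $[V_k,A_k)$. They also lie within $O(L)$ of $V_k$. This region is covered by $O(L)$ unit balls, and each ball contains $g^{-1}v$ for a bounded number of $g$.
\end{proof}

\begin{lem}\label{lem:cycle}
Let $V_k$ be finite. If $Y_k$ is finite, then $A_k$ has the cycle property. The converse holds if $A_k$ has trivial stabilizer in $\G$. The converse also holds under the convention of~\cite{KU17}, in which the orbit of $\g_kA_k$ takes the left branch of $f_\A$ at discontinuities.
\end{lem}
\begin{proof}
Take $w=A_k$. If $Y_k$ is finite, then $\g_k^{-1}\Fc$ and $\g_{k+1}^{-1}\Fc$ merge by Lemma~\ref{lem:merge}. This gives the cycle property.

Conversely, the two orbits of $A_k$ describe two paths of tiles from $\Fc$. The upper path begins by crossing side $k+1$, and the lower path by crossing side $k$. The cycle property says that they reach tiles $g\Fc$ and $g'\Fc$ with $g^{-1}w=g'^{-1}w$, so $g=g'$. Form a closed curve by going out along the lower path and back along the upper path. Let $\nu(x)$ be its winding number around a vertex $x$. Then $\nu$ vanishes at ideal vertices and outside a compact subset of $\D$.

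Let $e$ be an out-edge from $x$ to $x'$. The upper path does not cross $e$. The lower path crosses an edge $e'$ from left to right only if $w\in\overline{I(e')}$. By (C1), $J(e)$ is disjoint from $\overline{I(e)}$. So the lower path can cross $e$ only from right to left. Hence $\nu(x)\ge\nu(x')$, with strict inequality if $e$ is crossed.

Thus $\nu$ is non-increasing along vertex paths, and therefore $\nu\ge0$. The out-edge of $V_k$ is side $k$, which the lower path crosses. So $\nu\ge1$ on $Y_k$, and $Y_k$ is finite.
\end{proof}

\begin{thm}\label{thm:finite}
Suppose each $A_k$ has the cycle property or is fixed by a non-trivial element of $\G$. Then $\Omega_\A$ has finite rectangular structure, and $W_\A$ is a finite union of $\G$-orbits.
\end{thm}
\begin{proof}
We claim that $\bigcup_LB_L(v)$ is finite. Fix a finite vertex $V_k$. We must show that $gA_k$ takes finitely many values as $g$ ranges over the elements with $g^{-1}v\in Y_k$. Recall that $Y_k$ lies within $C_2$ of the ray $[V_k,A_k)$. There are three cases.
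\begin{itemize}
\item If $A_k$ has trivial stabilizer, then $Y_k$ is finite by Lemma~\ref{lem:cycle}.
\item If $A_k$ is a parabolic point, then a small horoball at $A_k$ contains no finite vertex. It contains all but a bounded part of the $C_2$-neighborhood of the ray, so $Y_k$ is again finite.
\item If $A_k$ is fixed by a hyperbolic element $h$, then $Y_k$ lies within bounded distance of the axis of $h$. So $g^{-1}$ lies in one of finitely many cosets $\langle h\rangle g_i$, and then $gA_k=g_i^{-1}A_k$.
\end{itemize}
This proves the claim. By Lemma~\ref{lem:count}, the entire vertex path from $v$ is a step function of $w$ with finitely many steps. Hence so are $\alpha$ and $\beta$, and they are non-decreasing by Theorem~\ref{thm:bij}.

Finite vertices have finite stabilizers and form finitely many orbits. So the number of vertex paths of length $L$ that end at a given finite vertex $v$, over all $w$, is bounded independently of $L$. Consequently only finitely many backward-infinite vertex paths end at $v$. If $Y_w(v)$ is infinite, K\"onig's lemma provides such a path, and it converges backward to $w$ by (C3). So for each $v$, only finitely many $w$ have $Y_w(v)$ infinite.
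\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

In this section $\Fc$ is a Dirichlet polygon.

\subsection{The exceptional set}
The next estimate must hold for all partitions at once, because we will apply it to the partition points themselves.

\begin{prop}\label{prop:dim}
The set $E=\bigcup_{\A\in\Par}W_\A$ has Hausdorff dimension zero.
\end{prop}
\begin{proof}
It suffices to let $\A$ range over a compact set $\mathfrak K\subset\Par$, on which $\kappa$ and $C$ are uniform. Fix $L$. A \emph{block} of $\A$ is a vertex path, for some $w$, with $L$ edges and only finite vertices. By Lemma~\ref{lem:count}, $O(L)$ blocks start at each vertex. Since finite vertices have finite stabilizers and form finitely many orbits, at most $C_4L$ blocks end at each vertex. Here $C_4$ does not depend on $L$ or on $\A\in\mathfrak K$. The set of blocks is a $\G$-invariant set of edge paths of length $L$, so it takes only finitely many values as $\A$ varies.

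Fix one such value $\Lambda$ and a finite vertex $v$. Let $Z$ be the set of $w$ such that $Y_w(v)$ is infinite for some $\A\in\mathfrak K$ whose set of blocks is $\Lambda$. For each $j$ and each $w\in Z$, there is a vertex path of $jL$ edges ending at $v$. Its initial vertex $x$ belongs to a set of at most $(C_4L)^j$ points that depends only on $\Lambda$, $v$ and $j$. By (C3), the distance from $x$ to $v$ is at least $\kappa jL-C$. By Lemma~\ref{lem:end}(b), $x$ is within $C_2$ of the ray $[v,w)$. So $x$ confines $w$ to an arc of length $O(e^{-\kappa jL})$. Letting $j\to\infty$ gives
\[
\dim_HZ\le\frac{\log(C_4L)}{\kappa L}.
\]
The set $\bigcup_{\A\in\mathfrak K}W_\A$ is a countable union of such sets $Z$, so it satisfies the same bound. Now let $L\to\infty$.
\end{proof}

\subsection{Markov partitions}

\begin{prop}\label{prop:markov}
If $\A\in\Par$ and $A_k$ is a hyperbolic fixed point for every finite $V_k$, then $f_\A$ has a finite Markov partition.
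\end{prop}
\begin{proof}
It suffices to show that each $A_k$ has finitely many forward images, allowing either branch at each discontinuity. These images then cut $\S$ into a Markov partition. Ideal vertices of $\Fc$ are mapped to ideal vertices of $\Fc$. So consider a hyperbolic fixed point $w_0$. Let $(u_0,w_0)$ be its axis, and let $(u_j,w_j)$ be the successive images of this pair.

Normalize so that $o=0$. Then $|\g_k'|\ge1$ on $H_k$. There is $\delta>0$ such that every translate $(u,w)$ of the axis with $w\in[A_{k-1},A_k]$ and $u\notin H_k$ satisfies $|u-w|\ge\delta$. Otherwise a sequence of such pairs would converge to a common endpoint of $[A_{k-1},A_k]$ and $H_k$, with that point lying between $u$ and $w$. Such an endpoint is an ideal vertex, so the closed geodesic would go arbitrarily far into a cusp, which is impossible.

Suppose $\g_k$ is applied at step $j$. We have
\[
|u_{j+1}-w_{j+1}|^2=|\g_k'(u_j)|\,|\g_k'(w_j)|\,|u_j-w_j|^2.
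\]
If $u_j\in H_k$, the distance does not decrease. Otherwise the new distance is at least $\delta\min_\S|\g_k'|$. So $|u_j-w_j|$ is bounded below, uniformly over the choices of branches. All these translates of the axis meet a fixed compact set, and therefore there are finitely many of them.
\end{proof}

\subsection{Conclusion}
Admissible partitions are proper by Proposition~\ref{prop:dirichlet}. Part (i) of the Main Theorem follows from Theorems~\ref{thm:bij} and~\ref{thm:attr} and Proposition~\ref{prop:dim}. Part (ii) is Theorem~\ref{thm:finite}.

For (iii), let $\mathfrak U$ be the interior of the set of $\A\in\Par$ for which every $Y_k$ is finite. The hypothesis of (ii) holds on $\mathfrak U$, by Lemma~\ref{lem:cycle} and because ideal partition points are parabolic. Call $\A$ \emph{generic} if its partition points at finite vertices lie outside $E$, have trivial stabilizers, and lie in distinct $\G$-orbits. By Proposition~\ref{prop:dim}, the non-generic partitions form a set of Hausdorff dimension at most $n-1$. It remains to show that generic partitions belong to $\mathfrak U$.

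Let $\A$ be generic. Each $Y_k$ is finite because $A_k\notin E$. The equation $A(T,x)=A_k$ holds only for $(T,x)=(\Fc,V_k)$. So at every finite vertex $x\ne V_k$, the point $A_k$ is interior to the arc $J(e)$ that contains it. Now perturb $\A$ slightly and let $w=A_k$ move with it. The out-edges do not change at the finitely many finite vertices, other than $V_k$, that belong to or are adjacent to $Y_k$. Hence $Y_k$ does not change, and $\A\in\mathfrak U$.

Part (iv) follows from Proposition~\ref{prop:markov}, since hyperbolic fixed points are dense in $\S$ and $\mathfrak U$ is open.\qed

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
The sides of the regular $(8g-4)$-gon lie on the isometric circles of the side pairings, so it is the Dirichlet polygon centered at $0$. The arcs $[P_k,Q_k]$ are disjoint and cyclically ordered, so every choice of $A_k\in(P_k,Q_k)$ is admissible. By~\cite[Theorem~1.2]{KU17}, every partition point of every such partition has the cycle property, in the convention mentioned in Lemma~\ref{lem:cycle}. Theorem~\ref{thm:finite} and part (i) of the Main Theorem now apply.
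\end{proof}

\section{Sharpness}\label{sec:sharp}

We first note that for cocompact $\G$ the domain is unique. The map $F_\A$ preserves the measure $|du|\,|dw|/|u-w|^2$ on $\Omega_\A$. This measure is finite, since by Lemma~\ref{lem:end} the set $\Omega_\A$ stays away from $\Delta$. Let $\Omega'$ be another domain of bijectivity that almost every orbit enters, and work modulo null sets. The set $\Omega_\A\cap\Omega'$ is forward invariant, hence invariant in $\Omega_\A$. Almost every orbit in $\Omega_\A$ enters it, so $\Omega_\A\subset\Omega'$. Conversely, for almost every $z\in\Omega'$ we have $F_\A^jz=F_\A^jz'$ for some $j$ and some $z'\in\Omega_\A$. Injectivity on $\Omega'$ gives $z=z'$. Thus $\Omega'=\Omega_\A$.

\subsection{Attractors with infinitely many steps}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $\Fc$ be the regular $18$-gon with angles $2\pi/3$. It is a fundamental polygon for a genus two surface group $\G$~\cite{JN}, and it is the Dirichlet polygon of its center. The group $G\supset\G$ of orientation-preserving symmetries of the tessellation acts simply transitively on pairs $(T,v)$ with $v$ a vertex of $T$. For $t\in(P_0,Q_0)$, the rule $A(g\Fc,gV_0)=gt$, $g\in G$, defines a rotationally symmetric admissible partition. We will choose $t$ so that $Y_t(V_0)$ is infinite.

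\smallskip\noindent\emph{Step 1: edge paths and geodesics.}
Joining the centers of adjacent tiles gives a triangulation with all angles $\pi/9$ and one triangle around each vertex. An edge path without backtracking turns left ($l$) or right ($r$) at each vertex and runs through a strip of triangles. Suppose that no three consecutive turns are equal. Then at most four triangles of the strip meet at a point, so the strip is convex. Hence an infinite path of this kind from $v$ converges to a point of $\S$, and the ray from $v$ to that point crosses the same triangles. Distinct such paths from $v$ therefore have distinct limits. If they share their first edge, the limits are ordered according to the sides on which the paths separate.

\smallskip\noindent\emph{Step 2: choice of $t$.}
Take a Sturmian subshift on $\{l,r\}$ with irrational slope in $(\frac13,\frac12)$. We use the following standard facts~\cite[Chapter~2]{Lo}. No three consecutive letters are equal. No one-sided infinite word is periodic. The words $lxl$ and $rxr$ never both occur. Finally, there is a left-infinite word $\sigma$ that can be followed by either letter.

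Extend $\sigma l$ and $\sigma r$ to bi-infinite words of the subshift. Realize them as two edge paths $(v_i)_{i\in\mathbb Z}$ that agree for $i\le0$, have $v_0=V_0$, and make the turns $\sigma$ before $v_0$. Let $T_i$ be the tile at $v_i$ that does not contain $v_{i-1}$, and arrange that $T_0=\Fc$. Let $t$ be the backward limit of these paths.

The ray from $v_i$ to $t$ crosses the side of the triangle dual to $v_{i-1}v_i$. Seen from $v_i$, this side subtends exactly the arc $O(T_i,v_i)$. So $t$ is interior to $O(T_i,v_i)$, and in particular $t\in(P_0,Q_0)$. Different slopes give different $t$. Discarding countably many slopes, we may assume that $t$ has trivial stabilizer in $G$. Then $A(T,v)=t$ only for $(T,v)=(\Fc,V_0)$.

\smallskip\noindent\emph{Step 3: both paths follow the out-edges for $w=t$ at every $v_i$ with $i\ne0$.}
Since $t\in O(T_i,v_i)$, the out-edge at $v_i$ is one of the two sides of $T_i$ at $v_i$. Face in the direction of travel. By the definition of $J$, the out-edge is the right turn if $t$ lies to the left of $A(T_i,v_i)$, and the left turn if $t$ lies to the right.

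By $G$-invariance, $A(T_i,v_i)$ is the backward limit of the path that arrives along $v_{i-1}v_i$ after the turns $\sigma$. The actual word of turns before $v_i$ differs from $\sigma$, because $\sigma$ is not periodic. Suppose it ends with $lx$ while $\sigma$ ends with $rx$. By Step~1, $t$ lies to the left of $A(T_i,v_i)$, so the out-edge turns right. Since $rxr$ occurs in the subshift, $lxl$ does not. So our path also turns right at $v_i$. The opposite case is symmetric.

\smallskip\noindent\emph{Step 4: infinitely many jumps.}
By Step~3, the basin $Y=Y_t(V_0)$ is infinite. As $w\to t$ from the two sides, the vertex path from $V_0$ follows our two paths for more and more steps. These paths have distinct limits. By Lemma~\ref{lem:end}, $\xi_w(V_0)$ jumps at $w=t$, and so does $\xi_w(x)$ for every $x\in Y$. For $x\notin Y$, each step of the vertex path is constant near $t$, so $\xi_w(x)$ is continuous at $t$.

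The set $Y$ is infinite and lies within bounded distance of a ray. Hence infinitely many edges join $Y$ to its complement. All of them except the out-edge of $V_0$ are exit edges. So there are infinitely many tiles $g\Fc\ne\Fc$ for which exactly one endpoint of $D_w(g\Fc)$ jumps at $w=t$. The length of the fiber $D_w(\Fc)$ then jumps at the infinitely many points $g^{-1}t$. Therefore $\Omega_\A$ is not a finite union of rectangles, even modulo null sets. Uniqueness of the domain completes the proof.
\end{proof}

\subsection{Orbits that never enter}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $\A$ be generic. All vertex paths are infinite, and by the proof of Theorem~\ref{thm:finite} there are finitely many of them modulo $\G$. So some vertex path, for some $w$, has edges satisfying $he_i=e_{i+p}$ for all $i\ge0$, where $h\in\G$ and $p\ge1$. The element $h$ has infinite order, so it is hyperbolic. Its attracting fixed point $\xi$ is the limit of the path, and so $\xi\ne w$.

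The points $h^{-j}w$ lie in $J(e_i)$ and converge to the repelling fixed point $w_*$. Since $\A$ is generic, $w_*$ is not in the orbit of any $A_k$. Hence $w_*\in J(e_i)$. The bi-infinite $h$-periodic extension of the path is therefore a vertex path for $w_*$, and it is a cross-cut of $\D$ from $w_*$ to $\xi$.

Tile paths for $w_*$ do not cross this cross-cut, and vertex paths that touch it follow it. Take a tile $g\Fc$ on one side, and let $K$ be the closed arc of $\S$ on that side. For every tile $T$ on the path from $g\Fc$, the closed interval with the same endpoints as $D_{w_*}(T)$ lies in $K$. So for $u\notin K$, the orbit of $(g^{-1}u,g^{-1}w_*)$ never meets the region $\alpha\le u\le\beta$. The functions $\alpha$ and $\beta$ are locally constant outside the orbits of the $A_k$, so this orbit also avoids $\overline{\Omega_\A}$.
\end{proof}

\end{document}
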